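\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\ul}{{\mathcal L}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\sconf}{{\mathcal S}{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Planar Linkages without Redundant Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact semialgebraic set of dimension $d$ in $\C^n$ can be traced by a
planar linkage which has exactly $2^d$ configurations over each point. For
algebraic sets two configurations are enough, and for algebraic curves one.
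These numbers are best possible. We also show that every compact real algebraic
set is isomorphic to the whole configuration space of a planar linkage, with no
extra copies.
\end{abstract}

\maketitle

\section{Linkages}

Think of a linkage as a system of rigid bars hinged together, with some of the
hinges nailed to the plane. If we watch only $n$ hinges, they sweep out a subset
of $\C^n$. King \cite{K2} determined which subsets arise; the compact ones are
just the compact semialgebraic sets. His theorem puts no restriction on the
hinges we are not watching. In this paper we ask how many positions the whole
linkage must have for each position of the watched hinges.
Theorem \ref{thm:a} gives the sharp answer in terms of dimension. The same
construction determines all configuration spaces of planar linkages up to
isomorphism.

We use the notation of \cite{K2}. A \emph{linkage} $\ul$ is a finite graph,
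without loops or multiple edges, in which each edge has a positive length and
certain vertices are \emph{fixed} at given points of $\C$. A \emph{realization}
is a map $\varphi$ from the vertices to $\C$ which puts the fixed vertices at
their given points and the ends of each edge at the given distance. The
realizations form a real algebraic set $\conf(\ul)$, the \emph{configuration
space}. A list $W=(w_1,\ldots,w_n)$ of distinct vertices gives a map
$$\rho_W\colon \conf(\ul)\to\C^n,\qquad
\rho_W(\varphi)=(\varphi(w_1),\ldots,\varphi(w_n)),$$
whose image is the \emph{semiconfiguration space} $\sconf(\ul,W)$.

Algebraic sets are always real, with $\C=\R^2$. A map on an algebraic set is
\emph{regular} if its real coordinates are quotients of polynomials whose
denominators have no zero on the set. The graph of a regular map is algebraic.
An \emph{isomorphism} is a regular bijection with regular inverse. We write $\T$
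for the unit circle in $\C$.

\begin{thm}\label{thm:a}
Suppose $X\subset\C^n$ is a nonempty compact semialgebraic set of dimension $d$.
In each of the following, $\ul$ is a connected linkage with three fixed vertices
and $\sconf(\ul,W)=X$.
\begin{enumerate}
\item There are $\ul$ and $W$ so that every fiber of $\rho_W$ over $X$ has
exactly $2^d$ points.
\item If $X$ is algebraic, there are $\ul$ and $W$ so that
$\rho_W\colon\conf(\ul)\to X$ is an analytically trivial two-sheeted covering.
\item If $X$ is algebraic and $d\le1$, there are $\ul$ and $W$ so that
$\rho_W\colon\conf(\ul)\to X$ is an isomorphism.
\end{enumerate}
These numbers cannot be lowered. For an arbitrary linkage $\ul$:
\begin{enumerate}
\setcounter{enumi}{3}
\item If $\sconf(\ul,W)$ is the cube $[0,1]^d\subset\C^d$, then some fiber of
$\rho_W$ has at least $2^d$ points.
\item If $\sconf(\ul,W)$ is the unit sphere in $\C\times\R\subset\C^2$, then
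$\rho_W$ is not injective.
\end{enumerate}
\end{thm}

Drawings with finite fibers are studied in \cite{Ab} and \cite{ADD}, and in
\cite{ADD} the injective ones are called perfect. Finite fibers can be had from
the earlier constructions, but their size grows with the complexity of the
equations. In particular, Kapovich and Millson \cite{KM} realize a compact
algebraic set only up to a trivial finite covering, because each of their
elementary linkages can be assembled in more than one way. King removed the
covering by allowing cables as well as bars \cite{K1}, \cite{K3}. Kourganoff
\cite[Chapter 1, question (3)]{Ko} asked whether a manifold can be obtained with
exactly one copy, and recorded that this was open in the Euclidean plane. In the
plane the answer is yes.

\begin{thm}\label{thm:b}
Every compact algebraic set is isomorphic to $\conf(\ul)$ for some connected
linkage $\ul$ with three fixed vertices. Hence, up to isomorphism, the
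configuration spaces of planar linkages are exactly the sets $Y\times\C^k$ with
$Y$ a compact algebraic set and $k\ge0$.
\end{thm}

So by the Nash--Tognoli theorem \cite[Theorem 14.1.10]{BCR}, every closed smooth
manifold is diffeomorphic to a configuration space. Three fixed vertices are
needed in general, since with fewer a reflection acts on $\conf(\ul)$; see
\cite{KM}.

One would like to prescribe the configuration space and the map $\rho_W$ at the
same time. Theorem \ref{thm:a}(5) shows that this is not always possible, and
our last theorem says when it is. Let $Y$ be an algebraic set and let $A$ be its
ring of real valued regular functions. Call a function $Y\to\C$ \emph{circular}
if it is a complex linear combination of regular maps $Y\to\T$. By a
\emph{valuation of $A$} we mean a Krull valuation $v$, trivial on $\R$, of the
fraction field of $A/\mathfrak p$ for some prime ideal $\mathfrak p$. We put
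$v=\infty$ on $\mathfrak p$. Call $v$ \emph{unsplit} if $-1$ is not a square in
its residue field.

\begin{thm}\label{thm:c}
Suppose $Y$ is a nonempty compact algebraic set and $f\colon Y\to\C^n$ is
regular, with real coordinates $g_1,\ldots,g_{2n}$. The following are
equivalent:
\begin{enumerate}
\item[(a)] There are $\ul$, $W$ and an isomorphism $h\colon\conf(\ul)\to Y$ with
$\rho_W=f\circ h$.
\item[(b)] Each $g_j$ is circular.
\item[(c)] $v(g_j)\ge0$ for all $j$ and all unsplit valuations $v$ of $A$.
\end{enumerate}
In {\rm(a)} we may take $\ul$ connected with three fixed vertices. If $Y$ is
irreducible and nonsingular, these conditions are also equivalent to:
\begin{enumerate}
\item[(d)] There are $\ul$, $W$ and a regular bijection
$h\colon\conf(\ul)\to Y$ with $\rho_W=f\circ h$.
\item[(e)] $v(g_j)\ge0$ for all $j$ and all unsplit valuations $v$ of the
function field $\R(Y)$.
\end{enumerate}
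\end{thm}

\begin{exmpl}\label{ex:1}
Let $Y$ be the sphere $x^2+y^2+z^2=1$. Its projective closure is a smooth quadric
which meets the plane at infinity in the conic $x^2+y^2+z^2=0$. Let $v$ be the
order of vanishing along this conic. The conic is irreducible over $\C$, so its
function field does not contain $\sqrt{-1}$, and $v$ is unsplit. But $v(x)=-1$,
so (e) fails for the inclusion $Y\subset\C^2$. Thus the round sphere is
isomorphic to a configuration space, and yet no linkage traces it injectively.

Every nonconstant polynomial function on $Y$ has a pole along the conic. So by
Theorem \ref{thm:c}, every polynomial map $Y\to\T$ is constant, and along any
polynomial map $Y\to\conf(\ul)$ all the edge vectors are constant. Hence the
isomorphisms in Theorem \ref{thm:b} cannot be taken polynomial in both
directions.
\end{exmpl}

We treat $\conf(\ul)$ as an algebraic set throughout, and make no claim about its
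scheme structure. For singular $Y$ we do not determine when (d) holds.

\section{Constructing linkages for subsets of a torus}

A connected linkage with a fixed vertex cannot have just one configuration for
each position of an input vertex ranging over an open set of the plane. This
parity obstruction is noted in \cite{KM} and \cite{K1}. It does not apply to
inputs which range over a whole circle, so we compute with unit vectors, as
Kempe did \cite{Ke}.

\begin{thm}\label{thm:d}
Suppose $S\subset\T^k$ is an algebraic set and $f\colon\C^k\to\C^n$ is a complex
affine map. Then there are a connected linkage $\ul$, a list $W$, and an
isomorphism $h\colon\conf(\ul)\to S$ with $\rho_W=f\circ h$. The fixed vertices
of $\ul$ are at $0$, $1$ and $i$, and they are joined in a triangle.
\end{thm}

We spend this section proving Theorem \ref{thm:d}. By a \emph{real form} on
$\T^k$ we mean a function $c+\sum a_ju_j$ with $a_j\in\R$ and $c\in\C$. Say that
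$S\subset\T^k$ is \emph{linearizable} if there is a regular map $S\to\T^m$ whose
graph is the common zero set in $\T^{k+m}$ of finitely many real forms. Two facts
follow directly from the definition.
\begin{itemize}
\item A set defined by finitely many linearizable conditions, each on some of the
coordinates, is linearizable. Just use separate auxiliary coordinates for the
separate conditions.
\item If the graph of a regular map $S\to\T^m$ is linearizable, then so is $S$.
\end{itemize}
We first build linkages which impose linear equations. Then we show that the
relations $w=iu$ and $w=uv$ are linearizable.

\subsection{Imposing linear equations}

\begin{lem}\label{lem:lin}
The conclusion of Theorem \ref{thm:d} holds if $S$ is the common zero set of real
forms $\ell_1,\ldots,\ell_r$ and the coordinates of $f$ are real forms.
\end{lem}

\begin{proof}
Start with the fixed triangle, and join $k$ more vertices by edges of length $1$
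to the vertex $o$ fixed at $0$. The configuration space is $\T^k$. We enlarge the
linkage by two moves, both taken from \cite{KM}. In each move the new vertices
have unique positions, which are real forms, so the configuration space does not
change. We use the same letter for a vertex and its position.

First, if $xy$ is an edge of length $l$ and $t\ne0,1$ is real, join a new vertex
to $x$ and $y$ by edges of lengths $|t|l$ and $|1-t|l$. It must lie at
$x+t(y-x)$.

Second, if $xy$ and $xz$ are distinct edges of lengths $l$ and $l'$, join a new
vertex $w$ to $z$ and $y$ by edges of lengths $l$ and $l'$. Use the first move to
add the midpoints $m$ of $xy$ and $m'$ of $zw$, and join them by an edge of length
$l'$. Then $2(m'-m)=(z-x)+(w-y)$, and the three differences all have length $l'$.
So they are equal and $w=y+z-x$. Conversely, this position of $w$ satisfies all
the constraints.

The second move copies an edge along an adjacent edge. Since the linkage is
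connected, we can carry a copy of any edge vector $e$, up to sign, to any vertex
$x$. Then the first move gives a vertex at $x+te$ for any real $t$. Now
$1,i,u_1,\ldots,u_k$ are edge vectors, so we can produce a vertex at any real
form. We may also take this vertex to be new and not adjacent to $o$. Indeed, if
$e$ is the vector of an edge leaving $x$, three first moves give new vertices at
$x+2e$, $x+3e$ and $x$, the last being joined only to the other two.

Produce such vertices at the coordinates of $f$, and let them form $W$. Produce
others at $1+\ell_j$ and $1-\ell_j$, and finally join these to $o$ by edges of
length $1$. Since $|1+\ell_j|^2+|1-\ell_j|^2=2+2|\ell_j|^2$, the last edges impose
exactly the equations $\ell_j=0$.
\end{proof}

\subsection{A twisted cubic}

Put $a_1=0$, $a_2=1/2$, $a_3=i/2$, and
$$L_j^0=1-\bar a_ju,\qquad L_j^1=u-a_j,\qquad b_j=L_j^1/L_j^0 .$$
Each $b_j$ is a regular map $\T\to\T$. We index the coordinates of $\C^8$ by the
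corners $\eps\in\{0,1\}^3$ of a cube, and write $0=(0,0,0)$ and $\alpha=(1,0,0)$.
Let
$$P_\eps=L_1^{\eps_1}L_2^{\eps_2}L_3^{\eps_3},\qquad
B_\eps=P_\eps/P_0=b_1^{\eps_1}b_2^{\eps_2}b_3^{\eps_3}.$$
Then $B=(B_\eps)$ is a regular map $\T\to\T^8$ with $B_0=1$ and $B_\alpha=u$.

The $b_j$ have simple poles at the distinct points $\infty$, $2$ and $2i$. So
$1,b_1,b_2,b_3$ are linearly independent, and the $P_\eps$ span the space $\Pi$ of
complex polynomials of degree at most $3$. Let $E\subset\C^8$ be the four
dimensional space of all vectors $(\lambda(P_\eps))$, where $\lambda$ is a complex
linear functional on $\Pi$. Taking for $\lambda$ a multiple of evaluation at $u$,
we see that $B(u)\in E$.

We will need equations for $E$. By partial fractions, $b_jb_k$ is a linear
combination of $1$, $b_j$ and $b_k$ when $j\ne k$. So each of the six faces of the
cube gives a linear equation satisfied by $E$, which expresses the coordinate at
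the top corner of the face in terms of the other three. A solution of these
\emph{face equations} is determined by its four coordinates with
$\eps_1+\eps_2+\eps_3\le1$. Hence the face equations define $E$.

A single face equation describes a four-bar linkage with opposite sides equal. It
has a crossed branch, which is the one Kempe used, and an unwanted parallelogram
branch. The point of the next lemma is that the six faces together have no
unwanted branch.

\begin{lem}\label{lem:cubic}
$E\cap\T^8=\{\,cB(w)\mid c,w\in\T\,\}$.
\end{lem}

\begin{proof}
One inclusion is clear. For the other, suppose $|\lambda(P_\eps)|=1$ for all
$\eps$. For polynomials $R$ of degree at most $2$ and at most $1$ respectively,
put
$$H_1(R)=|\lambda(R)|^2-|\lambda(uR)|^2,\qquad H_2(R)=H_1(R)-H_1(uR).$$
The identity $|x-\bar ay|^2-|y-ax|^2=(1-|a|^2)(|x|^2-|y|^2)$ gives
\begin{align*}
|\lambda(L_j^0R)|^2-|\lambda(L_j^1R)|^2&=(1-|a_j|^2)H_1(R),\\
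H_1(L_j^0R)-H_1(L_j^1R)&=(1-|a_j|^2)H_2(R),
\end{align*}
where the second line comes from applying the first to $R$ and $uR$. By the first
line, $H_1(L_j^\beta L_k^\gamma)=0$ for $j\ne k$ and $\beta,\gamma\in\{0,1\}$. So
by the second, $H_2(L_k^\gamma)=0$ for all $k$ and $\gamma$. Thus the Hermitian
form $H_2$ vanishes at $1$, $u$, $u-1/2$ and $u-i/2$, and hence it is zero. With
$m_k=\lambda(u^k)$, this says that
$$|m_0|^2+|m_2|^2=2|m_1|^2,\quad |m_1|^2+|m_3|^2=2|m_2|^2,\quad
\bar m_0m_1+\bar m_2m_3=2\bar m_1m_2 .$$
If $m_1=0$ these force $\lambda=0$, so $m_1\ne0$. The three equations show that
equality holds in the Cauchy--Schwarz inequality for the vectors $(m_0,m_2)$ and
$(m_1,m_3)$. So $(m_1,m_3)=w(m_0,m_2)$ for some $w\in\C$. The third equation
becomes $2w|m_1|^2=2\bar m_1m_2$, so $m_2=wm_1$. Hence $m_k=m_0w^k$ for all $k$,
and the first equation gives $(1-|w|^2)^2=0$. So $w\in\T$, and our vector is
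$cB(w)$ with $c=\lambda(P_0)\in\T$.
\end{proof}

\begin{lem}\label{lem:split}
Suppose $p,q\in E$, and for each $\eps$ one of $p_\eps$, $q_\eps$ is zero and the
other lies in $\T$. Then $p=0$ or $q=0$.
\end{lem}

\begin{proof}
Otherwise $p+q$, $p-q$ and $p+iq$ are pairwise nonproportional points of
$E\cap\T^8$. By Lemma \ref{lem:cubic} they are multiples of $B(w)$ for three
different values of $w$. Evaluations at three different points are linearly
independent on $\Pi$. But our three vectors lie in the span of $p$ and $q$.
\end{proof}

\subsection{Turning through a right angle}

A rigid triangle will keep two bars perpendicular, but it may be flipped over. We
prevent the flip by turning eight bars at once.

Consider the following equations in real forms on triples $e,e',e''\in\T^8$:
$$e+e'=\sqrt2\,e'',\qquad e_0=1,\qquad e'_0=i,$$
and, for each face equation $\sum(\sigma_\eps+i\tau_\eps)x_\eps=0$ with
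$\sigma_\eps,\tau_\eps$ real,
$$r=\sum(\sigma_\eps e_\eps+\tau_\eps e'_\eps)=0,\qquad
r'=\sum(\sigma_\eps e'_\eps-\tau_\eps e_\eps)=0 .$$
For each $u\in\T$ these have the solution $e=B(u)$, $e'=ie$, $e''=(1+i)e/\sqrt2$.
We claim there are no others.

Take any solution. The first equation gives $e'_\eps=\pm ie_\eps$ for each $\eps$.
Put
$$p=(e-ie')/2,\qquad q=\overline{(e+ie')}/2 .$$
Then $(p_\eps,q_\eps)$ is $(e_\eps,0)$ or $(0,\bar e_\eps)$ according to the sign.
The equation $r-ir'=0$ is the face equation for $p$, and the conjugate of
$r+ir'=0$ is the face equation for $q$. So $p,q\in E$. Since $p_0=1$, Lemma
\ref{lem:split} gives $q=0$. Thus $e'=ie$ and $e\in E$, so $e=B(u)$ by Lemma
\ref{lem:cubic}. This proves the claim.

All the coordinates of a solution are regular functions of $e_\alpha=u$, and
$e'_\alpha=iu$. So the relation $w=iu$ is linearizable. It follows that any
complex affine equation in $u_1,\ldots,u_k$ is linearizable, since it is the
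vanishing of a real form in the $u_j$ and $iu_j$.

\subsection{How to multiply}

Let $\Sigma$ be the set of $8\times8$ matrices $U$ with entries in $\T$, with
$U_{00}=1$, and with all rows and all columns in $E$. We have just seen that
$\Sigma$ is linearizable. We claim that $\Sigma$ consists exactly of the matrices
$$U_{\eps\eta}=B_\eps(u)B_\eta(v),\qquad u,v\in\T .$$

These matrices clearly lie in $\Sigma$. Conversely, take $U\in\Sigma$. By Lemma
\ref{lem:cubic}, row $\eps$ is $c_\eps B(v_\eps)$ for some $c_\eps,v_\eps\in\T$.
The vector $c=(c_\eps)$ is column $0$, so $c=B(u)$ for some $u$. We must show that
the $v_\eps$ are all equal. Taking linear combinations of the columns, we find that
\begin{equation}\label{eq:1}
\bigl(c_\eps R(v_\eps)/P_0(v_\eps)\bigr)_\eps\in E\qquad\text{for every }R\in\Pi.
\end{equation}
Let $p_\eps=c_\eps$ if $v_\eps=v_0$, and $p_\eps=0$ otherwise. On any one face the
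$v_\eps$ take at most four values. So by interpolation there is an $R\in\Pi$ for
which the vector in (\ref{eq:1}) agrees with $p$ on that face. Hence $p$ satisfies
every face equation and $p\in E$. Lemma \ref{lem:split}, applied to $p$ and $c-p$,
now gives $p=c$. This proves the claim.

We have $U_{\alpha0}=u$, $U_{0\alpha}=v$ and $U_{\alpha\alpha}=uv$, and the other
entries are regular functions of $u$ and $v$. So the relation $w=uv$ is
linearizable.

\subsection{Arbitrary equations}

We can now finish the proof of Theorem \ref{thm:d}. The set $S$ is defined by
polynomials in the $u_j$ and $\bar u_j=u_j^{-1}$. After multiplying by monomials,
we may assume that only the $u_j$ occur. Introduce new coordinates for the
monomials which appear, building them up one product at a time. The equations of
$S$ are complex affine in these coordinates, so $S$ is linearizable. Add the
coordinates $iu_j$ as well, so that the coordinates of $f$ become real forms. Now
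apply Lemma \ref{lem:lin}.

\section{Proofs of Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c}}

We begin with some lemmas from real algebraic geometry. A \emph{Nash} map is one
which is analytic and semialgebraic. We will use the following known results.

\begin{itemize}
\item \emph{Positivstellensatz} \cite[Corollary 4.4.3]{BCR}. A regular function
which is strictly positive on an algebraic set is a sum of squares of regular
functions.
\item \emph{Efroymson} \cite[Theorem 8.8.4]{BCR}. A continuous semialgebraic
function on $\R^k$ can be approximated by a Nash function to within any given
positive continuous semialgebraic function.
\item \emph{Artin--Mazur} \cite[Theorem 8.4.4]{BCR}. Every Nash map
$\R^k\to\R^m$ is a Nash diffeomorphism onto a connected component of a nonsingular
algebraic set of dimension $k$, followed by a polynomial map.
\item \emph{Mostowski} \cite{M}, \cite[Theorem 2.7.7]{BCR}. Given two disjoint
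closed semialgebraic subsets of $\R^q$, there is a function which is positive on
the first and negative on the second, and which is built from polynomials by ring
operations and square roots of everywhere positive functions.
\item \emph{Br\"ocker--Scheiderer} \cite[Theorem 6.5.1]{BCR}. In an algebraic set
of dimension $k\ge1$, a subset defined by finitely many simultaneous strict
polynomial inequalities can be defined by $k$ of them.
\item \emph{Parusi\'nski--Szafraniec} \cite{PS}. If $\rho\colon Z\to\R^d$ is a
regular map on an algebraic set, there are polynomials $q_1,\ldots,q_s$ so that
$\rho^{-1}(x)$ has Euler characteristic $\sum\sgn q_j(x)$ for every $x$.
\end{itemize}

It is easy to map a compact algebraic set injectively to a torus. The only
difficulty in the first lemma is to make the image Zariski closed.

\begin{lem}\label{lem:torus}
Every compact algebraic set $Y$ is isomorphic to an algebraic subset of some
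$\T^k$.
\end{lem}

\begin{proof}
For large $R$ we have $R^2-|x|^2=|r(x)|^2$ on $Y$ with $r$ regular, by the
Positivstellensatz. Replacing $Y$ by the graph of $r$, we may assume that $Y$ lies
on a sphere in $\R^m$. Then $Y$ is Zariski closed in $\RP^m$, since a sphere has no
real points at infinity. After a translation, none of the homogeneous coordinates
$x_0=1,x_1,\ldots,x_m$ vanishes anywhere on $Y$. Define
$$\theta\colon Y\to\prod_{a<b}\RP^1,\qquad\theta(x)=([x_a:x_b])_{a<b},$$
and let $Z$ be the Zariski closure of $\theta(Y)$. Write the coordinate with index
$a<b$ as $[p_{ab}:p_{ba}]$. For distinct $a,b,c$ the equation
$p_{ab}p_{bc}p_{ca}=p_{ba}p_{cb}p_{ac}$ holds on $\theta(Y)$, and hence on $Z$.

Given a point of $Z$, write $a\succeq b$ if $a=b$ or $p_{ab}\ne0$. Any two indices
are comparable. The relation is also transitive: if $p_{ab}p_{bc}\neq0$ and
$p_{ac}=0$, then $p_{ca}\ne0$, contrary to the equation. So there is a largest
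index. In other words, $Z$ is covered by the Zariski open sets
$Z_a=\{\,p_{ab}\ne0\text{ for all }b\ne a\,\}$, each of which contains $\theta(Y)$.

On $Z_a$, the formulas $x_a=1$, $x_b=p_{ba}/p_{ab}$ define a regular map $\xi$ to
$\RP^m$, and $\xi\circ\theta$ is the identity of $Y$. As $\theta(Y)$ is Zariski
dense in $Z_a$, it follows first that $\xi(Z_a)\subset Y$ and then that
$\theta\circ\xi$ is the identity of $Z_a$. So $Z=\theta(Y)$ and
$\theta\colon Y\to Z$ is an isomorphism. Finally, $[x:y]\mapsto(x+iy)/(x-iy)$ is an
isomorphism $\RP^1\to\T$.
\end{proof}

The circular functions on $Y$ form a ring closed under conjugation. Let
$D\subset A$ be the subring of real valued ones. It is spanned over $\R$ by the
real and imaginary parts of the regular maps $Y\to\T$. Using the map
$(g+i)/(g-i)$, we see that $1/(1+g^2)$ and $g/(1+g^2)$ lie in $D$ for every
$g\in A$. For fields, the ring generated by such elements was studied by Dress
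\cite{D}, and the next lemma is an analogue of his description of it by valuations.
Note that if $v$ is unsplit then
\begin{equation}\label{eq:2}
v(a^2+b^2)=2\min(v(a),v(b)),
\end{equation}
since otherwise $a/b$ would reduce to a square root of $-1$.

\begin{lem}\label{lem:val}
A function $g\in A$ is circular if and only if $v(g)\ge0$ for every unsplit
valuation $v$ of $A$.
\end{lem}

\begin{proof}
If $a^2+b^2=1$, then (\ref{eq:2}) gives $v(a)\ge0$ and $v(b)\ge0$. So unsplit
valuations are nonnegative on $D$.

Now suppose $g\notin D$, and put $c=1/(1+g^2)$. Since $c$ and $cg$ lie in $D$, the
element $c$ is not a unit of $D$. Choose a maximal ideal $\mathfrak m$ of $D$
containing $c$, and let $S=D-\mathfrak m$. The ring $S^{-1}A$ contains
$D_{\mathfrak m}$, so it is nonzero. Let $K$ be its quotient by a maximal ideal.
Then $K$ is the fraction field of some $A/\mathfrak p$, and every element of $K$
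has the form $a/s$ with $a\in A$ and $s\in S$. By Chevalley's theorem there is a
valuation $v$ of $K$ which dominates the image of the local ring
$D_{\mathfrak m}$. Thus $v\ge0$ on $D$, $v=0$ on $S$, and $v(c)>0$. The last
inequality gives $v(g)<0$.

It remains to see that $v$ is unsplit. Suppose $a/s$ reduces to a square root of
$-1$. Since $c$ is a positive function, $b=as/(s^2+c)$ lies in $A$. It has the same
residue as $a/s$, so $v(1+b^2)>0$. This is impossible because $1/(1+b^2)\in D$.
\end{proof}

The remaining lemmas are for Theorem \ref{thm:a}(1). The first is a variant of the
algebraic blowing down of Akbulut and King \cite{AK}.

\begin{lem}\label{lem:glue}
Suppose $Y_0\subset\R^m$ is a nonempty compact algebraic set, $N\subset\R^q$ is an
algebraic set, and $p\colon N\to\R^m$ is a regular map with
$\dist(p(z),Y_0)\to0$ as $z\to\infty$ in $N$. Then there is an injective regular
map $r\colon N\to\R^l-\{0\}$, with $r(z)\to0$ as $z\to\infty$, so that
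$$Y_1=(Y_0\times0)\cup\{\,(p(z),r(z))\mid z\in N\,\}$$
is a compact algebraic set.
\end{lem}

\begin{proof}
Let $F$ be a polynomial with zero set $Y_0$, and put $e(z)=1/(1+|z|^2)$. The
function $F\circ p$ is semialgebraic and tends to $0$ at infinity, so it decays at
least as fast as some negative power of $|z|$. Hence $F(p(z))^{2\mu}<Ce(z)$ on $N$
for some positive integer $\mu$ and some constant $C$. By the Positivstellensatz
there is a regular map $s$ on $N$ with $F(p)^{2\mu}+|s|^2=Ce$. Let
$r(z)=(e(z),e(z)z,s(z))$. This map is injective, never zero, and tends to $0$ at
infinity. Also $Y_1$ is bounded.

Let $G(z,y,s)$ be a polynomial, of degree $\nu$ say, whose zero set is the graph of
$(p,s)$. We claim that $Y_1$ is the set of $(y,e,w,s)$ satisfying the polynomial
equations
$$|w|^2+e^2=e,\qquad F(y)^{2\mu}+|s|^2=Ce,\qquad e^{\nu+1}G(w/e,y,s)=0 .$$
When $e=0$ the third equation holds automatically, and the first two say that
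$w=0$, $s=0$ and $y\in Y_0$. When $e\ne0$ the third says that $z=w/e$ lies in $N$,
with $y=p(z)$ and $s=s(z)$. The first then says that $e=e(z)$, and the second
follows.
\end{proof}

\begin{lem}\label{lem:cell}
Suppose $\psi\colon\R^k\to\R^m$ is a Nash map and $d\ge k$. Then there are an
algebraic set $N$ and a polynomial map $p\colon N\to\R^m$ so that $N$ is a disjoint
union of $2^d$ closed sets $N_\nu$, and for each $\nu$ there is a semialgebraic
homeomorphism $s_\nu\colon\R^k\to N_\nu$ with $p\circ s_\nu=\psi$.
\end{lem}

\begin{proof}
If $k=0$, take $2^d$ points. Otherwise, use Artin--Mazur to write
$\psi=p_0\circ s$, where $s$ is a Nash diffeomorphism onto a component $V_0$ of an
algebraic set $V$ of dimension $k$, and $p_0$ is polynomial. By Mostowski there is a
function $P(z,w_1,\ldots,w_r)$ which is positive on $V_0$ and negative on $V-V_0$.
Here $w_j=\sqrt{q_j(z,w_1,\ldots,w_{j-1})}>0$, and $P$ and the $q_j$ are
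polynomials. The algebraic set
$$V'=\{\,(z,w)\mid z\in V,\ w_j^2=q_j(z,w_1,\ldots,w_{j-1})\text{ for all }j\,\}$$
maps onto $V$ with finite fibers, so it has dimension $k$. The inequalities $P>0$,
$w_1>0,\ldots,w_r>0$ define a subset of $V'$ which projects homeomorphically onto
$V_0$. By Br\"ocker--Scheiderer, the same subset is defined by $k$ polynomial
inequalities $h_1>0,\ldots,h_k>0$. Put $h_j=1$ for $k<j\le d$, and let
$$N=\{\,(z,w,t)\in V'\times\R^d\mid t_j^2h_j(z,w)=1\text{ for all }j\,\},\qquad
p(z,w,t)=p_0(z).$$
The signs of the $t_j$ divide $N$ into $2^d$ closed sets, each projecting
homeomorphically onto $V_0$.
\end{proof}

It is known that $2^d$ times the characteristic function of a semialgebraic set of
dimension $d$ is algebraically constructible, which is a statement about Euler
characteristics of fibers; see \cite{MP}. We need an actual count of points in a
compact set.

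\begin{lem}\label{lem:cover}
Suppose $X\subset\R^n$ is a nonempty compact semialgebraic set of dimension at most
$d$. Then there is a compact algebraic set $Y\subset\R^n\times\R^m$ which projects
onto $X$, with exactly $2^d$ points over each point of $X$.
\end{lem}

\begin{proof}
Stratify $X$ by finitely many cells, each the image of a Nash embedding of some
$\R^k$ with $k\le d$, so that the frontier of each cell lies in cells of lower
dimension \cite[Section 9.1]{BCR}. We add the cells one at a time in order of
dimension, so their union is compact at each stage. We prove by induction that $Y$
exists and that, in addition, the projection $Y\to X$ has a continuous semialgebraic
section. The first cell is a point, and over it we take $2^d$ points.

So suppose $X=X_0\cup M$, where $M$ is the image of a Nash embedding
$\iota\colon\R^k\to\R^n$ and is disjoint from the compact set $X_0$. Suppose we have
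$Y_0\subset\R^n\times\R^m$ over $X_0$, with a section $x\mapsto(x,\tau(x))$. Extend
$\tau$ to a continuous semialgebraic map on $X$
\cite[Proposition 2.6.9]{BCR}. By Efroymson, there is a Nash map
$\tau'\colon\R^k\to\R^m$ with
$$|\tau'(t)-\tau(\iota(t))|<1/(1+|t|^2).$$
Put $\psi=(\iota,\tau')$. It is bounded. As $t\to\infty$, every limit point of
$\iota(t)$ lies in $X_0$. So every limit point of $\psi(t)$ has the form
$(x,\tau(x))$ with $x\in X_0$, and $\dist(\psi(t),Y_0)\to0$.

Apply Lemma \ref{lem:cell} to $\psi$. Each $s_\nu$ is a homeomorphism onto a closed
set, so $s_\nu(t)\to\infty$ if and only if $t\to\infty$. Hence Lemma \ref{lem:glue}
applies to $Y_0$, $N$ and $p$, and gives a compact algebraic set $Y_1$. Over $X_0$
it is $Y_0\times0$. Over $\iota(t)$ it consists of the $2^d$ distinct points
$(\psi(t),r(s_\nu(t)))$.

Define a section by $(x,\tau(x),0)$ on $X_0$ and by $(\psi(t),r(s_1(t)))$ at
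$\iota(t)$. If $\iota(t)\to x\in X_0$, then $t\to\infty$, so $\tau'(t)\to\tau(x)$
and $r(s_1(t))\to0$. Thus the section is continuous, and the induction is complete.
\end{proof}

We now turn to the theorems.

\begin{proof}[Proof of Theorem \ref{thm:b}]
The first statement is Lemma \ref{lem:torus} together with Theorem \ref{thm:d}.
Adding $k$ isolated vertices multiplies the configuration space by $\C^k$.
Conversely, suppose $k$ components of a linkage $\ul$ have no fixed vertex, and form
$\ul'$ by fixing one vertex in each. Then $\conf(\ul')$ is compact, and translating
these components gives an isomorphism $\conf(\ul')\times\C^k\to\conf(\ul)$, as in
\cite[Lemma 3.3]{K1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
Lemma \ref{lem:val} says that (b) and (c) are equivalent.

Assume (b). By Lemma \ref{lem:torus} we may suppose $Y\subset\T^k$. The coordinates
of $f$ are linear combinations of finitely many regular maps $Y\to\T$. Replacing $Y$
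by the graph of these maps, we may suppose that $f$ is linear. Then Theorem
\ref{thm:d} gives (a), with $\ul$ connected and with three fixed vertices.

Assume (a) or (d). Then $\rho_W$ is bounded, so each $w\in W$ is joined to a fixed
vertex by a path; otherwise we could translate its component. The position of $w$ is
therefore a constant plus a sum of edge vectors. Each edge vector has constant
length, so
\begin{equation}\label{eq:3}
\text{each $g_j\circ h$ is a circular function on $\conf(\ul)$.}
\end{equation}
In particular (a) implies (b).

Now let $Y$ be irreducible and nonsingular. Clearly (a) implies (d). Assume (d), and
let $Z_1,\ldots,Z_r$ be the irreducible components of $\conf(\ul)$ whose dimension is
$\dim Y$. Since $h$ is injective, all other components have smaller dimension, and
each $\R(Z_i)$ is an extension of $\R(Y)$ of some finite degree $n_i$. For $y$
outside a proper algebraic subset of $Y$, the points of $h^{-1}(y)$ each lie in
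exactly one $Z_i$. Moreover, those in $Z_i$ correspond to the real roots of a real
polynomial of degree $n_i$ with distinct roots, namely the minimal polynomial of a
primitive element, specialized at $y$. So $\sum n_i$ is odd, and some $n_i$ is odd.

Let $v$ be an unsplit valuation of $\R(Y)$. The residue characteristic is zero, so
$n_i$ is the sum, over the extensions of $v$ to $\R(Z_i)$, of the ramification index
times the residue degree \cite[Section 3.3]{EP}. Thus some extension $v'$ has odd
residue degree. A field extension of odd degree cannot introduce $\sqrt{-1}$, so
$v'$ is unsplit. By (\ref{eq:3}) and Lemma \ref{lem:val}, applied on $Z_i$, we have
$v'(g_j\circ h)\ge0$. So $v(g_j)\ge0$, which is (e).

Finally, suppose (c) fails, so $v(g_j)<0$ for an unsplit valuation $v$ of the
fraction field $K$ of some $A/\mathfrak p$. The maximal ideals of $A$ are the points
of $Y$, so $A_{\mathfrak p}$ is a regular local ring by nonsingularity. Taking
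successive orders of vanishing along a regular system of parameters gives a valuation
of $\R(Y)$ which dominates $A_{\mathfrak p}$ and has residue field $K$. Its composite
with $v$ has the same residue field as $v$ and is negative on $g_j$. So (e) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Let $x_1,\ldots,x_{2n}$ be the real coordinates of $\C^n$, and choose $R$ with
$|x_j|<R$ on $X$ for all $j$.

To prove (1), let
$$X'=\{\,(x,y)\in X\times\R^{2n}\mid y_j=\sqrt{R^2-x_j^2}\text{ for all }j\,\}.$$
This is a compact semialgebraic set of dimension $d$ which projects bijectively to
$X$. Lemma \ref{lem:cover} for $X'$ gives a compact algebraic set $Y$ and a
projection $f\colon Y\to X$ with $2^d$ points in every fiber. Each $(x_j+iy_j)/R$ is
a regular map $Y\to\T$, so each $x_j$ is circular on $Y$. Now apply Theorem
\ref{thm:c}.

To prove (2), define polynomials by $G_1=x_1$ and $G_{j+1}=G_j^2+x_{j+1}^2$, and let
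$G=G_{2n}$. Choose $R'$ with $|G|<R'$ on $X$, and put
$$Y=\{\,(x,t)\in X\times\R\mid G(x)^2+t^2=R'^2\,\}.$$
This compact algebraic set is an analytically trivial two-sheeted covering of $X$.
Let $v$ be an unsplit valuation of its ring of regular functions. By (\ref{eq:2}) we
have $v(G)\ge0$. Repeated use of (\ref{eq:2}) then gives $v(x_j)\ge0$ for every $j$.
So Theorem \ref{thm:c} applies to the projection $Y\to X$.

To prove (3), we check condition (c) for the inclusion $X\subset\C^n$. Suppose $v$ is
unsplit and $v(x_j)<0$. Then $v$ is a nontrivial valuation of a field of
transcendence degree at most one over $\R$, so its residue field is algebraic over
$\R$. Since $v$ is unsplit, the residue field is $\R$. By the Positivstellensatz,
$x_j^2+\sum r_k^2=R^2$ on $X$ for some regular functions $r_k$. Divide by a term of
least value on the left, and take residues. We find that $-1$ is a sum of squares in
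$\R$, a contradiction.

To prove (4), we use the standard fan argument; compare \cite{MP}. We may assume that
all fibers of $\rho_W\colon\conf(\ul)\to\R^d$ are finite. By
Parusi\'nski--Szafraniec, there are nonzero polynomials $q_j$ so that the fiber over
$x$ has $\sum\sgn q_j(x)$ points. Choose an integer $K$ larger than all their
degrees. For $t>0$ and $\delta\in\{1,-1\}^d$, put
$$x_\delta=(\delta_1t,\ \delta_2t^K,\ \ldots,\ \delta_dt^{K^{d-1}}).$$
Different monomials of $q_j$ give different powers of $t$. So when $t$ is small,
$q_j$ has the sign of a single one of its terms at all the points $x_\delta$. Hence
$\sum_\delta\sgn q_j(x_\delta)$ is $0$ or $\pm2^d$, and the total number of points
over the $x_\delta$ is divisible by $2^d$. Exactly one $x_\delta$ lies in the cube.
The fiber over it is nonempty and the other fibers are empty, so it has at least
$2^d$ points.

Lastly, (5) follows from Example \ref{ex:1} and the implication from (d) to (e) in
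Theorem \ref{thm:c}.
\end{proof}

We close with two extensions. The first covers the noncompact sets which \cite{K2}
obtains from connected linkages. These are the semialgebraic sets $Z\subset\C^n$
which are invariant under the Euclidean group $\Euc(2)$, with compact quotient. Let
$X$ be the set of $z\in Z$ with $z_n=0$ and with $z_j=\max_k|z_k|$ for some $j$. It is
compact by \cite[Lemma 3.4]{K2}, and it meets each orbit of $Z$ in at least one and at
most $2n$ points. Take the linkage $\ul$ of Theorem \ref{thm:a}(1) for $X$, and free
the three vertices of its fixed triangle. Each realization of the new linkage is
$\beta\circ\varphi$ for a unique $\beta\in\Euc(2)$ and $\varphi\in\conf(\ul)$. So its
semiconfiguration space is $Z$, and at most $2n\cdot2^{\dim X}$ orbits of realizations
lie over each orbit of $Z$. We do not claim that this bound is sharp.

The second is that every compact algebraic set is also isomorphic to the configuration
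space of a linkage in $\R^m$, for each $m\ge3$. This removes the finite set of copies
from \cite[Theorem 1.1]{K3}. In the proof of Lemma \ref{lem:lin}, fix further vertices
at the basis vectors $e_3,\ldots,e_m$, and join each of them to the free end of each of
the $k$ initial bars by an edge of length $\sqrt2$. This confines those bars to the
plane, and the two moves work in $\R^m$ without change.

\end{document}
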